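\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Exact Ground State Counting and Supersymmetry Breaking for Vortices in Color Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bogoliubov-de Gennes operator of a unit vortex in a color superconductor defines an $N=2$, $d=1$ supersymmetric algebra, known to be unbroken when the quark mass $m$ and the axial momentum $p_z$ vanish. Its Witten index is always zero, and so decides nothing elsewhere. For gap profiles with $0\le r\Delta'\le\Delta$, which include the Ginzburg-Landau profile, we prove at every chemical potential $\mu$ that supersymmetry is unbroken if and only if $m=p_z=0$, with exactly four ground states in that case. We determine the ground state energy up to a constant factor, uniformly in $\mu$, $m$ and $p_z$. The criterion extends to the non-Abelian vortex, also in the presence of a sufficiently wide color magnetic flux tube. It becomes false if the hypothesis is weakened to $0\le r\Delta'\le\nu\Delta$ with any $\nu>\pi$.
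\end{abstract}

\section*{Introduction}

Vortices in relativistic superconductors bind fermions of zero energy. At vanishing chemical potential these were found by Jackiw and Rossi \cite{jr} and are counted by an index theorem \cite{weinberg}. The same operator at finite chemical potential describes a vortex on the surface of a topological insulator \cite{fukane}. It also describes the vortices of color-flavor locked quark matter \cite{alford}, both the Abelian ones \cite{nishida} and the non-Abelian ones \cite{bdm,yasui}.

Oikonomou \cite{oik} associated $N=2$ supersymmetric quantum mechanics algebras to two fermionic systems, the color superconductor vortex and a Dirac field on a Reissner-Nordstr\"om-anti-de Sitter black hole. For the vortex, the two explicit zero modes of \cite{nishida} show that supersymmetry is unbroken at $m=p_z=0$. These two modes are taken in \cite{oik} to span the kernel, and other values of $m$ and $p_z$ are not considered. Later work enlarged the algebras of related systems \cite{oik2,kleidis}. Our subject is the vortex system. We ask for which parameters its supersymmetry is unbroken, how many ground states there are, and how large the breaking is otherwise.

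Topology does not settle these questions. At $\mu\neq0$ only the parity of the number of zero modes of each chirality is protected \cite{fujiwara,roy}, and accidental zero modes are explicitly left open in \cite{fujiwara}. A quark mass removes even this protection \cite{nishida,roy}. Nishida \cite{nishida} found the resulting levels exactly at $\mu=0$. At $\mu\ne0$ he obtained $E=\pm v\sqrt{m^2+p_z^2}$ to first order in $m$ and $p_z$, where $v$ is given by an oscillatory integral. The other core levels are known from large $\mu$ approximations of Caroli-de Gennes-Matricon type \cite{cdgm,volovik,hosur} and from numerics \cite{ziesen}. None of this excludes a level crossing zero at some $\mu$ and $m$. For a nonrelativistic vortex with a step profile, such crossings were in fact observed in \cite{ziesen}.

We replace the index by virial identities for the radial equations. Such identities are a classical tool for excluding eigenvalues, and the task here is to find combinations whose sign is independent of $\mu$ and $m$. They give the exact kernel and matching upper and lower bounds on the ground state energy. To our knowledge neither was previously available at finite chemical potential beyond the approximations above. As in \cite{nishida,oik}, the gap is a prescribed background and all quarks have the same mass.

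Section 1 describes the model and states the two main theorems. In section 2 we derive the identities, find the kernel, and show that a restriction on the profile is necessary. Section 3 treats the ground state energy and section 4 the non-Abelian vortex.

\section{The Vortex and its Supersymmetric Algebra}

Consider one color-flavor channel with even parity pairing, and a vortex along the $z$ axis. At fixed $p_z$ the Bogoliubov-de Gennes operator is
\begin{equation}\label{D}
\D=\begin{pmatrix}h_+&\Delta(r)e^{i\theta}\\ \Delta(r)e^{-i\theta}&-h_-\end{pmatrix},\qquad
h_\pm=\alpha_\perp\cdot(p\mp A)+\alpha_3p_z+\beta m-\mu ,
\end{equation}
where $p=-i\nabla$ on $\mathbb R^2$ and $A=a(r)\nabla\theta$. The model of \cite{nishida,oik} has $a=0$.

By a \emph{profile} we mean a Lipschitz function $\Delta$ on $[0,\infty)$ with $\Delta(0)=0$, $\Delta>0$ for $r>0$, and $\Delta\to\Delta_\infty\in(0,\infty)$. We always assume that $a$ is continuous, $0\le a\le\frac12$, and $a/r$ is bounded. We write
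\[
F=\Delta/r,\qquad K(r)=\int_0^r\Delta,\qquad M=\sqrt{m^2+p_z^2}.
\]
We call the profile \emph{regular} if, almost everywhere,
\begin{equation}\label{regular}
0\le r\Delta'\le\Delta .
\end{equation}
Every concave profile is regular, for example $\Delta_\infty\tanh(r/\xi)$. So is the Ginzburg-Landau profile of a global unit vortex. Indeed it is increasing \cite{herve}, and its equation reads $(r^3F')'=-\xi^{-2}r^2\Delta(1-\Delta^2/\Delta_\infty^2)\le0$, so that $F'\le0$.

We call the flux \emph{wide} if, for all $r$,
\begin{equation}\label{wide}
4a(r)\le r\Delta(r),\qquad 8\int_0^r\frac{a(s)}{s^2}\,ds\le\Delta(r).
\end{equation}
This includes $a=0$. It also holds for $\Delta=\Delta_\infty r/\sqrt{r^2+\xi^2}$ and $a=a_\infty r^2/(r^2+\ell^2)$, provided the penetration depth satisfies $\ell\ge\max(\xi,4\pi a_\infty/\Delta_\infty)$.

Following \cite{oik}, the supercharge and the supersymmetric Hamiltonian are
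\begin{equation}
\mathcal Q=\begin{pmatrix}0&\D\\0&0\end{pmatrix},\qquad
H=\{\mathcal Q,\mathcal Q^\dagger\}=\begin{pmatrix}\D\D^\dagger&0\\0&\D^\dagger\D\end{pmatrix}.
\end{equation}
The operator $\D$ is a bounded symmetric perturbation of a free Dirac operator, so $\D^\dagger=\D$ on $H^1(\mathbb R^2;\mathbb C^8)$. (The expression given for the adjoint in \cite{oik} has the opposite sign in front of the derivatives.) The numbers of zero energy states of the two Witten parities are therefore $n_+=n_-=\dim\ker\D$, and the Witten index \cite{witten} vanishes identically. The ground state energy of $H$ is $g^2$, where
\[
g=\inf\operatorname{spec}|\D| .
\]

\begin{theorem}\label{kernel}
Let $\mu$ be any real number.
\begin{itemize}
\item[(a)] If $M=0$ and $a<r\Delta$ for $r>0$, then $\dim\ker\D=2$, whatever the profile.
\item[(b)] If $M\neq0$, the profile is regular and the flux is wide, then $g>0$.
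\end{itemize}
Thus, under (\ref{regular}) and (\ref{wide}), supersymmetry is unbroken if and only if $m=p_z=0$, and then $n_+=n_-=2$.
\end{theorem}

\begin{theorem}\label{energy}
Let $a=0$, let the profile be regular, and use units in which $\Delta_\infty=1$. With $x_+=\max(x,0)$, put
\begin{equation}\label{gstar}
\begin{gathered}
k=\sqrt{(\mu^2-M^2)_+},\qquad P=k+(1+|\mu|)^{1/3},\\
g_*=(M-|\mu|)_++\frac{M}{(1+|\mu|+M)\,P}.
\end{gathered}
\end{equation}
There is a constant $C$, depending only on $\sup F$ and $\Delta(1)$, such that
\[
C^{-1}g_*\le g\le Cg_*\qquad\text{for all }\mu,\ m,\ p_z .
\]
\end{theorem}

In particular $g$ has order $M/(1+\mu^2)$ for $M\le|\mu|/2$, order $|\mu|^{-1/3}$ at $M=|\mu|\ge1$, and order $M-|\mu|$ for $M\ge|\mu|+1$. Since $g_*$ increases with $M$, the gap of the whole vortex line, $\inf_{p_z}g$, is comparable to the value of $g_*$ at $M=|m|$.

\subsection{Reduction to a Radial System}

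Put $\beta'=(\alpha_3p_z+\beta m)/M$, or $\beta'=\alpha_3$ if $M=0$. Then $\alpha_1,\alpha_2,\beta'$ are anticommuting Hermitian involutions. They commute with the traceless involution $-i\alpha_1\alpha_2\beta'$, and on its two eigenspaces they are equivalent to $\sigma_1,\sigma_2,\pm\sigma_3$. Hence $\D$ is unitarily equivalent to $\B(\mu,M)\oplus\B(\mu,-M)$, where
\begin{equation}\label{B}
\B(\mu,M)=\tau_3h-\sigma\cdot A+\begin{pmatrix}0&\Delta e^{i\theta}\\ \Delta e^{-i\theta}&0\end{pmatrix},\qquad h=\sigma\cdot p+M\sigma_3-\mu .
\end{equation}
The Pauli matrices $\tau_j$ act on the particle-hole index. When discussing $\B$ we allow $M$ to have either sign. From $\{\B,\tau_3\sigma_3\}=2(M-\mu\sigma_3)$ we obtain
\begin{equation}\label{heavy}
\|\B\Psi\|\ge(|M|-|\mu|)\|\Psi\| .
\end{equation}

The spectrum of $\B$ in $(-\Delta_\infty,\Delta_\infty)$ is discrete, so that $\B$ is Fredholm. To see this, let $\B_\infty$ be (\ref{B}) with $A=0$ and $\Delta=\Delta_\infty$. The cross terms in $\|\B_\infty\Psi\|^2$ contain only $[\sigma\cdot p,e^{\pm i\theta}]$. For $\Psi$ supported in $r>R$ this gives $\|\B_\infty\Psi\|^2\ge(\Delta_\infty^2-\Delta_\infty/R)\|\Psi\|^2$, and $\B-\B_\infty$ tends to zero at infinity. A weakly null Weyl sequence is bounded in $H^1$, so it tends to zero in $L^2_{\rm loc}$ and can be cut off to $r>R$. Letting $R\to\infty$ proves the claim.

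The operator $\B$ preserves the angular momentum sectors $l\in\mathbb Z$, which consist of the spinors
\begin{equation}
\Psi=\frac1{\sqrt{2\pi r}}\Big(u_1e^{il\theta},\ iu_2e^{i(l+1)\theta},\ w_2e^{i(l-1)\theta},\ -iw_1e^{il\theta}\Big)^T .
\end{equation}
We write $\psi=(u,w)$, so that $\|\Psi\|^2=\int|\psi|^2$. Integrals without limits are over $(0,\infty)$ with measure $dr$. With $\lambda=l/r$ and $\rho=(1-2a)/(2r)$, the equation $\B\Psi=E\Psi$ becomes
\begin{equation}\label{ode}
\begin{aligned}
u_1'&=(\rho+\lambda)u_1-(\mu+M+E)u_2-\Delta w_1,\\
u_2'&=-(\rho+\lambda)u_2+(\mu-M+E)u_1-\Delta w_2,\\
w_1'&=(\rho-\lambda)w_1-(\mu-M-E)w_2-\Delta u_1,\\
w_2'&=-(\rho-\lambda)w_2+(\mu+M-E)w_1-\Delta u_2 .
\end{aligned}
\end{equation}
The coefficients are real, so we take eigenfunctions to be real. The exchange $u\leftrightarrow w$ reverses the signs of $(l,M,E)$. Reversing the signs of $u_2,w_2$ reverses those of $(\mu,M,E)$. Consequently $g=\inf\operatorname{spec}|\B(|\mu|,M)|$.

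Let $f$ be a radial component of a spinor in $H^1$. Then $f\to0$ at infinity, and $f^2=O(r\log(1/r))$ at the origin. If its angular factor is nonconstant, then $f/r$ and $f'$ are square integrable and $f^2=o(r)$ at the origin. This applies to $u_1$ and $w_1$ when $l\ne0$. These facts remove the boundary terms in the integral identities of the next section.

\section{Virial Identities and the Zero Modes}

For a solution of (\ref{ode}) define
\[
S_\pm=u_1w_1\pm u_2w_2,\qquad T_\pm=u_1w_2\pm u_2w_1,\qquad U=u_1u_2+w_1w_2 .
\]
Differentiating, we find
\begin{align}
S_+'&=2\rho S_--\Delta|\psi|^2+2ET_-,\label{S}\\
T_-'&=2\lambda T_++2MS_--2ES_+,\label{Tm}\\
T_+'&=2\lambda T_-+2\mu S_--2\Delta U,\label{Tp}\\
(u_1w_1)'&=2\rho u_1w_1-\mu T_++(M+E)T_--\Delta(u_1^2+w_1^2),\label{uw}\\
\tfrac12(|u|^2-|w|^2)'&=(\rho+\lambda)(u_1^2-u_2^2)-(\rho-\lambda)(w_1^2-w_2^2)-2MU.\label{charge}
\end{align}
For an eigenfunction we put $q=\int S_+$ and $\Gamma=\int S_-$.

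\subsection{The Sector $l=0$}

Here the useful variables are $y=u_2+w_2$ and $z=u_1-w_1$. They satisfy
\begin{align*}
y'&=-(\rho+\Delta)y+\mu(u_1+w_1)+(E-M)z,\\
z'&=(\rho+\Delta)z-\mu(u_2-w_2)-(E+M)y .
\end{align*}
The mass cancels in the combination
\[
\tfrac12(y^2-z^2)'=-(\rho+\Delta)(y^2+z^2)+2\mu U+2Eyz .
\]
Multiply this by $2\Delta$, integrate by parts, and use $\int\Delta U=\mu\Gamma$, which follows from (\ref{Tp}). The result is
\begin{equation}\label{main0}
\begin{gathered}
4\mu^2\Gamma=I-4E\int\Delta yz,\\
I=\int\Big[(2\rho\Delta+2\Delta^2-\Delta')y^2+(2\rho\Delta+2\Delta^2+\Delta')z^2\Big].
\end{gathered}
\end{equation}
Integrating (\ref{Tm}) and expanding $y^2+z^2$, we also have
\begin{equation}\label{aux0}
M\Gamma=Eq,\qquad \|y\|^2+\|z\|^2=\|\psi\|^2-2\Gamma .
\end{equation}

Assume the hypotheses of Theorem \ref{kernel}(b) and let $E=0$. Since $M\ne0$, we get $\Gamma=0$ and then $I=0$. The smaller of the two weights in $I$ is
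\[
2\rho\Delta+2\Delta^2-\Delta'=(F-\Delta')+2\Delta(\Delta-a/r)>0 .
\]
Hence $y=z=0$, and (\ref{aux0}) gives $\|\psi\|^2=2\Gamma=0$. This sector has no zero mode.

Now let $M=E=0$, with an arbitrary profile. The system decouples in the known way \cite{nishida,herbut}: $u\pm w=e^{\mp K}f^\pm$, where both $f^\pm$ solve
\begin{equation}\label{free}
f_1'=\rho f_1-\mu f_2,\qquad f_2'=-\rho f_2+\mu f_1 .
\end{equation}
Since $|(|f|^2)'|\le|f|^2/r$, a nonzero solution has $|f|^2$ between constant multiples of $1/r$ and $r$ for $r\ge1$. Square integrability thus forces $f^-=0$. The Wronskian of two admissible solutions $f^+$ is constant and vanishes at the origin, so they are proportional. One admissible solution exists, namely $f=\sqrt r\,\tilde f$, where $\tilde f$ is the continuous solution of the Volterra equations
\[
\tilde f_1=1-\int_0^r\Big(\frac as\tilde f_1+\mu\tilde f_2\Big)ds,\qquad
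\tilde f_2=\frac1r\int_0^r\big(a\tilde f_2+\mu s\tilde f_1\big)ds .
\]
Indeed $\tilde f_2=O(r)$ and $\tilde f'$ is bounded near the origin, so the spinor lies in $H^1$. The kernel in this sector is therefore one dimensional. For $a=0$ it is spanned by the mode of \cite{nishida},
\begin{equation}\label{zeromode}
u=w=\sqrt r\,e^{-K}\big(J_0(\mu r),J_1(\mu r)\big).
\end{equation}

\subsection{The Sectors $l\neq0$}

Put $\Phi=\mu T_--MT_++2\lambda u_1w_1$. Since $2\lambda'+4\lambda\rho=-4la/r^2$, equations (\ref{Tm})--(\ref{uw}) give
\begin{equation}\label{Phi}
\Phi'=2M\Delta U-2\lambda\Delta(u_1^2+w_1^2)-\frac{4la}{r^2}u_1w_1+2E(\lambda T_--\mu S_+).
\end{equation}

Suppose first that $M=E=0$ and $a<r\Delta$. The right side is then a definite form in $(u_1,w_1)$, so integration gives $u_1=w_1=0$. Now $S_-=-S_+$, and (\ref{S}) reads
\[
(jS_+)'=-j\Delta|\psi|^2,\qquad j(r)=\exp\int_1^r2\rho\le\max(1,r).
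\]
The function $jS_+$ tends to zero at the origin. As $S_+$ is integrable, it also tends to zero along a sequence $r\to\infty$. Hence $\psi=0$. Each of the two blocks of $\D$ has exactly one zero mode, which proves Theorem \ref{kernel}(a).

For general $M$ the terms $U$ and $u_1w_1$ in (\ref{Phi}) must be removed. Define
\[
G(r)=\frac1{j(r)}\int_0^rj(s)\,\frac{4a(s)}{s^2}\,ds,\qquad Z=G'-2\rho G=\frac{4a}{r^2}-4\rho G,
\]
so that $G'+2\rho G=4a/r^2$. The function $j$ is nondecreasing, so (\ref{wide}) gives $0\le G\le\Delta/2$. Both $4a/r^2$ and $4\rho G$ then lie in $[0,F]$, and therefore $|Z|\le F$. We integrate the derivative of
\[
\Phi+\tfrac12\Delta(|u|^2-|w|^2)+lGS_+ ,
\]
using (\ref{Phi}), (\ref{charge}) and (\ref{S}). With $\kappa_\pm=(2l\pm(1-2a))F$, we obtain
\begin{equation}\label{mainl}
\begin{aligned}
\int\Big[&(\kappa_--\Delta')u_1^2+(\kappa_+-\Delta')u_2^2+(\kappa_++\Delta')w_1^2+(\kappa_-+\Delta')w_2^2\\
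&-2lZu_2w_2+2lG\Delta|\psi|^2\Big]=4E\int\big[(\lambda+lG)T_--\mu S_+\big].
\end{aligned}
\end{equation}
The coefficients on the left contain neither $\mu$ nor $M$.

Let the profile be regular, $l\ge1$ and $E=0$. The coefficient of $u_1^2$ is at least $(2l-2)F\ge0$, and that of $w_1^2$ is positive. The coefficients of $u_2^2$ and $w_2^2$ are each at least $(2l-1)F$, and their sum is $4lF$. Their product is thus at least $(4l^2-1)F^2>l^2Z^2$, so the form in $(u_2,w_2)$ is positive definite. We conclude that $u_2=w_1=w_2=0$, and the third equation of (\ref{ode}) gives $u_1=0$. The case $l\le-1$ follows by exchanging $u$ and $w$.

Together with section 2.1, this shows that $\ker\D=0$ under the hypotheses of Theorem \ref{kernel}(b). Since the spectrum near zero is discrete, $g>0$. The proof of Theorem \ref{kernel} is complete.

\subsection{A Comment on Steeper Profiles}

The count at $M=0$ does not depend on the profile, and one might expect the same of the breaking at $M\ne0$. This is not the case. The constant in (\ref{regular}) cannot be raised beyond $\pi$.

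\begin{theorem}\label{sharp}
Let $\nu>\pi$ and $a=p_z=0$. There exist a profile with $0\le r\Delta'\le\nu\Delta$ and numbers $0<m\le\mu$ for which supersymmetry is unbroken.
\end{theorem}

\begin{proof}
Let $\Psi_0$ be the normalized mode (\ref{zeromode}). The velocity of \cite{nishida} is $v(\mu)=\langle\Psi_0,\tau_3\sigma_3\Psi_0\rangle=2\Gamma$, and $v(0)=1$. For this mode $z=0$. By (\ref{main0}), $v(\mu)$ has for $\mu>0$ the sign of
\begin{equation}\label{V}
V=\int(F+2\Delta^2-\Delta')\,\pi\mu rJ_1(\mu r)^2\,e^{-2K}.
\end{equation}
Recall that $\pi xJ_1(x)^2$ is bounded, and equals $1-\sin2x+O(1/x)$ for large $x$. We make $V$ negative by letting $\Delta$ rise only where this factor is large.

Let $\chi(x)=1$ if $x\le\pi$ or $\sin2x<0$, and $\chi(x)=0$ otherwise. Set
\[
\Delta_\mu(r)=R^{\nu/2}\exp\Big(-\nu\int_r^R\chi(\mu s)\frac{ds}s\Big)\quad(r\le R),\qquad
\Delta_\mu(r)=R^{\nu/2}\quad(r\ge R).
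\]
This is a profile, with $r\Delta_\mu'=\nu\chi(\mu r)\Delta_\mu$ on $(0,R)$. For $x>\pi$ the function $\chi-\frac12$ is periodic with mean zero. It follows that $\Delta_\mu\le Cr^{\nu/2}$ uniformly in $\mu$, and that $\Delta_\mu\to\bar\Delta=\min(r,R)^{\nu/2}$ locally uniformly as $\mu\to\infty$.

The integrand of (\ref{V}) is then uniformly bounded and decays exponentially, uniformly for large $\mu$. In the limit we may replace its periodic factors by their means. The mean of $\chi(x)(1-\sin2x)$ is $\frac12+\frac1\pi$. Marking the quantities built from $\bar\Delta$ by a bar, we also have
\[
\int2\bar\Delta^2e^{-2\bar K}=\int\bar\Delta'e^{-2\bar K}=\frac\nu2\int_0^R\bar Fe^{-2\bar K}.
\]
Therefore
\[
\lim_{\mu\to\infty}V=\Big(1-\frac\nu\pi\Big)\int_0^R\bar Fe^{-2\bar K}+\int_R^\infty\bar Fe^{-2\bar K}.
\]
The first integral is positive and increases with $R$, while the second is at most $1/(2R)$. So the limit is negative for large $R$. We fix such an $R$, a large $\mu_1$, and the profile $\Delta_{\mu_1}$. For this profile $v(\mu_1)<0<v(0)$.

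Consider $\B(\mu,M)$ in the sector $l=0$, on the rectangle $0\le\mu\le\mu_1$, $\epsilon\le M\le\mu_1+1$. This is a norm resolvent continuous family of self-adjoint Fredholm operators. For such families the spectral flow is additive, invariant under homotopy, and zero along paths of invertible operators \cite{blp}.

At $M=0$, zero is a simple isolated eigenvalue for every $\mu$. For small $\epsilon$, the only eigenvalue near zero on the side $M=\epsilon$ is therefore $\epsilon v(\mu)+O(\epsilon^2)$, uniformly on $[0,\mu_1]$. It goes from positive to negative, so this side has spectral flow $-1$. On the sides $\mu=0$ and $M=\mu_1+1$ the operator is invertible by (\ref{heavy}). The side $\mu=\mu_1$ must then contain an operator with a kernel, and (\ref{heavy}) shows that there $M\le\mu_1$.
\end{proof}

\section{The Ground State Energy}

We turn to Theorem \ref{energy}. Throughout this section $a=0$, the profile is regular, $\Delta_\infty=1$, and $\mu,M\ge0$. With $d=\Delta(1)$ and $F_0=\sup F$ we have
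\begin{equation}
d\min(r,1)\le\Delta\le\min(F_0r,1),\qquad F\ge d/(1+r).
\end{equation}
The letters $c,C$ denote positive constants depending only on $d$ and $F_0$. We put $t=P/(1+\mu)$, which plays the role of the transverse velocity. It satisfies $t\le2$ and $tP^2\ge1$. The latter inequality can be written in the equivalent forms
\begin{equation}\label{scales}
P^{-1}\le\sqrt t,\qquad (1+\mu)\sqrt t\le P^2,\qquad (1+\mu)^{-1}\le t^{3/2}.
\end{equation}

\subsection{Estimates for Low-Lying States}

To extract bounds from (\ref{main0}) and (\ref{mainl}), we need to know that a low-lying state neither escapes to infinity nor collapses onto the axis. We also need its particle and hole parts to be of comparable size.

\begin{lemma}\label{apriori}
There are $c_0,c_1\in(0,\frac14]$, depending only on $d$ and $F_0$, with the following property. Let $M\le\mu+1$, and let $\psi$ be a normalized eigenfunction in the sector $l$ with $|E|\le c_0\sqrt t$. Then
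\begin{equation}\label{upper}
\int r|\psi|^2\le C,\qquad\|u_2\|+\|w_1\|\le Ct,\qquad\|\nabla\Psi\|\le CP .
\end{equation}
If $|l|\le1$, then also
\begin{equation}\label{lower}
\int_0^{c_1\sqrt t}|\psi|^2\le\frac1{16},\qquad q+\Gamma\ge ct,\qquad\|u_1\|\ge c,\qquad\|w\|\ge c .
\end{equation}
\end{lemma}

\begin{proof}
We require $c_0\le d/4$, so that $|E|<d/2$, and decrease $c_0$ only in the last step.

By (\ref{S}),
\[
(rS_+)'\le S_++S_--r(\Delta-|E|)|\psi|^2 .
\]
We have $r(\Delta-|E|)\ge\frac12r\Delta-2E^2/d$, because $\Delta<2|E|$ implies $r\le2|E|/d$. Integrating up to a sequence of radii along which $rS_+\to0$, we find
\begin{equation}\label{virial}
\frac12\int r\Delta|\psi|^2\le q+\Gamma+\frac{2E^2}d,\qquad q+\Gamma=2\int u_1w_1 .
\end{equation}
This gives the first bound in (\ref{upper}). For $s=\|\Delta\psi\|$ it also gives
\begin{equation}\label{s}
s^2\le2F_0\big(q+\Gamma+2E^2/d\big)\le C(\|w_1\|+t).
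\end{equation}

Next, integration of $(u_1u_2)'$ and $(w_1w_2)'$ yields
\begin{align*}
(\mu+M+E)\|u_2\|^2&=(\mu-M+E)\|u_1\|^2-\int\Delta T_+,\\
(\mu+M-E)\|w_1\|^2&=(\mu-M-E)\|w_2\|^2+\int\Delta T_+ .
\end{align*}
Here $|\int\Delta T_+|\le s\|w\|$. For $\mu\ge1$ the factors on the left are at least $(1+\mu)/4$, and $(\mu-M)_+\le k^2/\mu\le2(1+\mu)t^2$. Using (\ref{scales}), we obtain
\[
\|u_2\|^2\le Ct^2(1+s/\sqrt t),\qquad\|w_1\|^2\le Ct^2(1+s/\sqrt t)\,\|w\| .
\]
For $\mu\le1$ these inequalities are trivial, since then $t\ge\frac12$. Substitution into (\ref{s}) gives $s^2/t\le C(1+s/\sqrt t)^{1/2}$. Hence
\begin{equation}\label{small}
s\le C\sqrt t,\qquad\|u_2\|\le Ct,\qquad\|w_1\|\le Ct\|w\|^{1/2}.
\end{equation}
The eigenvalue equation now gives $\|h\Psi\|\le s+|E|\le C\sqrt t$. Since $(h+\mu)^2=-\nabla^2+M^2$,
\[
\|\nabla\Psi\|^2\le(\mu+\|h\Psi\|)^2-M^2\le k^2+C(1+\mu)\sqrt t\le CP^2 .
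\]
This proves (\ref{upper}).

For (\ref{lower}) we use a radial form of the restriction estimate of Agmon and H\"ormander \cite{ah}. Choose $\eta=C\sqrt t$ so that $\|h\Psi\|\le\eta/8$, and let
\[
\Omega=\big\{\zeta\ge0:\ |\sqrt{\zeta^2+M^2}-\mu|\le\eta\big\}.
\]
Split $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ contains the momenta with $|p|\in\Omega$. On the other momenta $|h|\ge\eta$, so $\|\Psi_2\|\le\frac18$.

For $\zeta\in\Omega$ we have $|\zeta^2-k^2|\le b$, where $b=\eta(2\mu+\eta)\le CP/\sqrt t$. Thus $|\zeta-k|\le\min(b/k,\sqrt b)$. If $k\ge P/2$, then $b/k\le C/\sqrt t$. Otherwise $tP^2\le8$, and $\sqrt b\le C/\sqrt t$. In both cases the length of $\Omega$ is at most $C/\sqrt t$.

Each radial component of $\Psi_1$ is a Hankel integral
\[
f(r)=\int_\Omega\sqrt{\zeta r}\,J_n(\zeta r)\hat f(\zeta)\,d\zeta,\qquad |n|\le2,\quad\|\hat f\|\le1 .
\]
As $\sqrt xJ_n(x)$ is bounded, $|f|^2\le C/\sqrt t$. For small $c_1$, the norm of $\Psi_1$ on $r<c_1\sqrt t$ is therefore at most $\frac18$. This proves the first bound in (\ref{lower}).

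It follows that $s^2\ge\frac{15}{16}d^2c_1^2t$. For small enough $c_0$, the first inequality in (\ref{s}) then gives $q+\Gamma\ge ct$. Finally, (\ref{virial}) and (\ref{small}) give $q+\Gamma\le Ct\|u_1\|\|w\|^{1/2}$, which proves the last two bounds.
\end{proof}

\begin{lemma}\label{levels}
After a further decrease of $c_0$, every eigenfunction as in Lemma \ref{apriori} satisfies
\[
|E|\ge c|l|/P\quad\text{if }l\neq0,\qquad c\le(1+\mu)^2\,\Gamma\le C\quad\text{if }l=0 .
\]
\end{lemma}

\begin{proof}
By (\ref{upper}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\int Ff^2\ge\frac{\|f\|^4}{\int f^2/F}\ge c\|f\|^4\qquad\text{whenever }0\not\equiv f^2\le2|\psi|^2 .
\end{equation}

Let $l\ne0$. In (\ref{mainl}) we now have $G=Z=0$. The integrand on the left has the sign of $l$. Its modulus is at least $F|w|^2$ for $l=1$, at least $F|u|^2$ for $l=-1$, and at least $|l|F|\psi|^2$ for $|l|\ge2$. By (\ref{lower}) and (\ref{cs}), the left side has modulus at least $c|l|$. On the right,
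\[
\Big|\int\lambda T_-\Big|\le\|\lambda u_1\|+\|\lambda w_1\|\le2\|\nabla\Psi\|\le CP,\qquad |q|\le\|w_1\|+\|u_2\|\le Ct .
\]
Since $\mu t\le P$, we obtain $c|l|\le C|E|P$.

Let $l=0$. In (\ref{main0}) the term containing $E$ has modulus at most $4|E|$, and
\[
\int\big[2\Delta^2(y^2+z^2)+Fz^2\big]\le I\le C .
\]
Together with $|\Gamma|\le\frac12$, this proves the upper bound. For the lower bound we may assume $\Gamma<\frac14$, so that $\|y\|^2+\|z\|^2\ge\frac12$ by (\ref{aux0}). We claim that $I\ge c$.

By Lemma \ref{apriori}, $\|z\|\ge\|u_1\|-\|w_1\|\ge c-Ct$. If $t$ is below a suitable constant $t_1$, the claim follows from (\ref{cs}). If $t\ge t_1$, we use that the region $r<c_1\sqrt t$ contributes at most $\frac18$ to $\|y\|^2+\|z\|^2$. This gives $I\ge\frac34d^2c_1^2t_1$, and the claim is proved. For small $c_0$ we conclude that $4\mu^2\Gamma\ge I-4|E|\ge c$.
\end{proof}

\subsection{The Lower Bound}

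By (\ref{heavy}) we always have $g\ge(M-\mu)_+$. This suffices when $M\ge\mu+1$, because the second term of $g_*$ is at most $1$.

Let $M\le\mu+1$. If $g>c_0\sqrt t$, then $g\ge c_0/P$ by (\ref{scales}). Otherwise $g<1$, so $g=|E|$ for an eigenvalue $E$ in some sector. If $l\neq0$, Lemma \ref{levels} gives $g\ge c/P$. If $l=0$, then $M\Gamma=Eq$, Lemma \ref{levels} and $|q|\le Ct$ give
\[
g\ge\frac{cM}{(1+\mu)^2t}=\frac{cM}{(1+\mu)P}.
\]
In every case $g$ dominates a constant multiple of each term of $g_*$.

\subsection{The Upper Bound}

Using (\ref{zeromode}) as a trial state gives $g\le M$. This is at most $Cg_*$ on any bounded range $\mu\le\mu_0$. We may therefore assume $\mu\ge\mu_0$, with $\mu_0$ a large constant.

For an eigenfunction as in Lemma \ref{apriori} with $l=0$, the two lemmas and (\ref{scales}) give $q\ge ct-C(1+\mu)^{-2}\ge ct/2$. Hence
\begin{equation}\label{window}
|E|\le c_0\sqrt t\quad\Longrightarrow\quad|E|=\frac{M\Gamma}q\le\frac{C_1M}{(1+\mu)P}.
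\end{equation}
It remains to show that such an eigenvalue exists. Fix $\mu$, and let $\mathcal J$ be the set of $M\ge0$ with $tP^2>\max(1,C_1^2/c_0^2)$. Since $P$ is nonincreasing in $M$, this set is empty or an interval starting at $0$, and it lies in $[0,\mu)$. On $\mathcal J$ the right side of (\ref{window}) is strictly less than $c_0\sqrt t$.

Let $g_0(M)$ be the distance from zero to the spectrum in the sector $l=0$. It is continuous and $g_0(0)=0$. By (\ref{window}) it never equals $c_0\sqrt t$ on $\mathcal J$, so it stays below $c_0\sqrt t$ there. Now (\ref{window}) gives $g\le g_0\le Cg_*$ for all $M\in\mathcal J$.

If $M\notin\mathcal J$, then $P\le C\mu^{1/3}$ and $(\mu-M)_+\le k^2/\mu\le C\mu^{-1/3}$. For large $\mu_0$ this implies $M\ge\mu/2$, and therefore
\[
g_*\ge c\big(|M-\mu|+\mu^{-1/3}\big).
\]
Let $\varphi$ be a fixed normalized smooth function supported in the unit disc, rescaled to the radius $L=\mu^{-1/3}$. We take the trial state $\Psi=(\phi,0)$, where
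\[
\phi=\Big(\varphi,\ \frac{(p_1+ip_2)\varphi}{2M}\Big),\qquad
h\phi=(M-\mu)\phi-\Big(\frac{\nabla^2\varphi}{2M},\ 0\Big).
\]
Since $\|\phi\|\ge1$ and $\Delta\le F_0L$ on its support,
\[
g\le|M-\mu|+\frac C{\mu L^2}+F_0L\le Cg_* .
\]
This completes the proof of Theorem \ref{energy}.

\section{Color-Flavor Locking and the Non-Abelian Vortex}

We finally restore the three colors and three flavors. The gap becomes the $9\times9$ matrix $\sum_i\Delta_i\epsilon_{iab}\epsilon_{ifg}$, with rows labelled by $(a,f)$ and columns by $(b,g)$. For the Abelian vortex all $\Delta_i$ equal $\Delta e^{i\theta}$ and there is no flux. The matrix then has eight eigenvalues $\pm\Delta e^{i\theta}$ and one eigenvalue $2\Delta e^{i\theta}$ \cite{nishida}. The signs are removed by conjugation with $\tau_3$. For a regular profile, Theorem \ref{kernel} gives exactly eighteen zero modes at $M=0$ and none otherwise.

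The minimal non-Abelian vortex \cite{bdm} has
\begin{equation}\label{nonabelian}
(\Delta_1,\Delta_2,\Delta_3)=\big(\Delta_0(r),\ \Delta_0(r),\ \Delta(r)e^{i\theta}\big),
\end{equation}
with the gauge field $\operatorname{diag}(1,1,-2)A$ acting on color. Its singlet sector mixes two gaps of different winding. A singlet zero mode was proposed in \cite{yasui}. In \cite{fujiwara} that solution was shown not to be normalizable, and the number of singlet zero modes at $\mu\ne0$ was determined modulo two. Both papers take $m=0$ and neglect the flux.

\begin{theorem}\label{na}
Let $\Delta$ be regular and the flux wide. Let $\Delta_0$ be bounded, with $\inf\Delta_0>0$ and $\Delta\le2\Delta_0$. For every $\mu$, the Bogoliubov-de Gennes operator of the vortex (\ref{nonabelian}) has exactly six zero modes if $m=p_z=0$, one triplet for each chirality. Otherwise it has a bounded inverse. If $a=0$, the bounds of Theorem \ref{energy} also hold, with $C$ depending in addition on $\inf\Delta_0$.
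\end{theorem}

\begin{proof}
We use the multiplet decomposition of \cite{yasui,fujiwara}, and denote the color-flavor basis vectors by $e_{af}$. The three vectors $e_{12}\pm e_{21}$ and $e_{11}-e_{22}$ have color charge $1$ and gap $\pm\Delta e^{i\theta}$. They give three copies of $\D$, to which Theorems \ref{kernel} and \ref{energy} apply.

The remaining vectors form the pairs $(e_{13},e_{31})$, $(e_{23},e_{32})$ and $((e_{11}+e_{22})/\sqrt2,e_{33})$. On each pair the charge matrix is $Y=\operatorname{diag}(1,-2)$. Let $X$ be the matrix exchanging the two vectors of a pair. The gap matrix is $\Lambda=-\Delta_0X$ on the first two pairs, and $\Lambda=\sqrt2\Delta_0X+\Delta e^{i\theta}\operatorname{diag}(1,0)$ on the third.

Let $\D'$ be the corresponding block of the operator. Its free part is proportional to $\tau_3$, and so anticommutes with $\tau_1X$. Since $\{X,Y\}=-X$,
\[
\{\D',\tau_1X\}=\tau_1X\,\alpha_\perp\cdot A+\begin{pmatrix}\Lambda X+X\Lambda^\dagger&0\\0&\Lambda^\dagger X+X\Lambda\end{pmatrix}.
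\]
The first term has pointwise norm $a/r\le\Delta/4\le\Delta_0/2$. The second equals $-2\Delta_0$ on the first two pairs. On the third it is at least $2\sqrt2\Delta_0-\Delta\ge(2\sqrt2-2)\Delta_0$. In all three cases the anticommutator has a fixed sign and modulus at least $\Delta_0/4$. Hence
\[
\|\D'\Psi\|\ge\tfrac18(\inf\Delta_0)\|\Psi\|
\]
for all $\mu,m,p_z$. Anticommuting with $\tau_3\beta'$ shows that these blocks also obey (\ref{heavy}). They thus have no zero modes, and their gaps are at least a constant multiple of $g_*$.
\end{proof}

\section*{Conclusions}

For regular profiles, the unbroken supersymmetry found in \cite{oik} occurs at exactly one point of the $(m,p_z)$ plane, whatever the chemical potential. At that point the known zero modes exhaust the kernel. Everywhere else supersymmetry is broken, and in the absence of flux the ground state energy is comparable to $g_*^2$, with $g_*$ given by (\ref{gstar}). The same conclusions hold for the non-Abelian vortex. Since $\B(\mu,0)$ is the Fu-Kane vortex Hamiltonian, Theorem \ref{kernel}(a) also shows that, without flux, its Majorana zero mode is unique for every profile and every $\mu$.

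The breaking is not a consequence of symmetry alone, since steeper monotone profiles can restore supersymmetry at a nonzero mass. The optimal constant in (\ref{regular}) lies between $1$ and $\pi$, and we have not determined it. Our arguments do not cover flux tubes too thin to satisfy (\ref{wide}), unequal quark masses, or higher winding numbers, and they make no claim about the gravitational system of \cite{oik}.

\end{document}
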